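\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{cor}[theorem]{\bf Corollary}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Exponential improvements of the Griesmer type bounds for additive codes over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we estimate how far the shortest additive code over $\F_{q^h}$ of size $q^r$ and minimum distance $d$ lies above the Griesmer type bounds of Ball, Lavrauw and Popatia. If $d/q^{r-h}$ is bounded and stays away from an explicit countable set, we improve these bounds by a term which is exponential in $r$. Constructions show that our exponent is correct to within a factor of four. For fixed $q$ and $h$ we prove that the largest error in the Griesmer bound has order exactly $q^{r/3}$, and that the distance beyond which the bound is always attained has order exactly $\sqrt{r}\,q^{r-h}$. The results include linear codes. They also give additive codes which are shorter than every linear code of the same size and distance by an exponential amount.
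\end{abstract}

\section{Introduction}

Let $q$ be a prime power, let $r>h\geqslant 1$ and put $Q=q^h$ and $N=q^r$. An $[n,r/h,d]_q^h$ {\em additive code} is an $r$-dimensional $\F_q$-subspace of $\F_Q^n$ whose non-zero vectors all have weight at least $d$. We do not insist that the weight $d$ occurs. The case $h=1$ is that of linear codes.

Ball, Lavrauw and Popatia \cite[Theorems 9 and 12]{BLP} found two analogues of the Griesmer bound \cite{Griesmer,SS} for these codes. With $r=(k-1)h+r_0$ and $1\leqslant r_0\leqslant h$, they are
\begin{equation}\label{blp1}
n\geqslant k+d-m+\left\lceil \frac{d\,(1-q^{-(m-2)h-r_0})}{Q-1}\right\rceil \qquad (2\leqslant m\leqslant k)
\end{equation}
and
\begin{equation}\label{blp2}
n\geqslant d+\left\lceil\frac{q-1}{Q-1}\sum_{i=1}^{r-h}\left\lceil \frac{d}{q^i}\right\rceil\right\rceil .
\end{equation}
We refer to (\ref{blp2}) as the Griesmer bound. Both bounds have leading term $Qd/(Q-1)$, so we measure a code by its {\em excess}
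$$
\lambda=(Q-1)n-Qd,
$$
and we write $\Lambda(r,d)$ for the least possible excess. Put
$$
\alpha=d/q^{r-h},\qquad \sigma=\lceil\alpha\rceil,\qquad \beta=\sigma-\alpha=\sum_{i\geqslant 1} b_iq^{-i},
$$
where the last sum is the finite base $q$ expansion of $\beta$, and let $s(\beta)=\sum b_i$. Evaluating the sum in (\ref{blp2}) shows that the Griesmer bound is equivalent to
\begin{equation}\label{digit}
\lambda\geqslant s(\beta)-\sigma .
\end{equation}
The excess guaranteed by (\ref{blp1}) or (\ref{blp2}) is less than $Qr$, and this remains so if one first shortens the code.

Kurz \cite{Kurz} proved that (\ref{blp2}) is attained once $d$ is large enough in terms of $q$, $h$ and $r$. For smaller $d$ there are refinements for fractional MDS codes, by means of partial spreads \cite{MR}, and for small parameters, by linear programming \cite{Alfarano}.

Let $S_{q,h}$ be the set of all finite sums, the empty sum included, of the {\em generators}
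$$
1\qquad\mbox{and}\qquad 1-q^{-a}\quad (a\geqslant h).
$$
This is a closed countable subset of the real line. Our main result, Theorem~\ref{main}, states that if $\alpha$ is bounded and stays away from $S_{q,1}$ then
$$
n\geqslant \frac{Qd+q^{\gamma r}}{Q-1}
$$
for any fixed $\gamma<1/(4\sigma+3)$ and all large $q^r$. The exponent cannot be raised above $1/(\sigma+1)$, and at the points of $S_{q,h}$ the excess is bounded, see Theorem~\ref{fixed}. Theorem~\ref{uniform} is an explicit bound which allows $\sigma$ to grow with $r$. We go on to find the order of the largest error in (\ref{blp2}), in Corollary~\ref{defect}, and the order of the threshold in Kurz's theorem, in Theorem~\ref{threshold}.

The closest earlier results concern eigenvalues of graphs. A code defines a Cayley multigraph on $\F_q^r$ whose non-trivial eigenvalues are at most $\lambda$. For regular graphs of density bounded away from $\frac12$ from below, the second eigenvalue is at least a constant times the cube root of the degree \cite{Balla,BRST}. A similar phenomenon for binary codes goes back to Tiet\"av\"ainen \cite{Tiet}. For simple graphs of higher density, polynomial bounds were proved by Sanders \cite{Sanders} for abelian Cayley graphs and by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} in general. The latter obtain the exponent $\frac14-o(1)$, which is better than ours when it applies. These theorems cover codes with $\alpha<1$ whose multigraph is simple. Here $\alpha$ is arbitrary and nothing is assumed about the multiplicities.

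\section{Additive codes and positive definite functions}

Let $V=\F_q^r$, fix a non-trivial additive character $\chi$ of $\F_q$ and put $\chi_v(x)=\chi(v\cdot x)$. We write $\E$ for the mean over $V$ and expand a real function on $V$ as $f=\sum_v \hat f(v)\chi_v$. All norms are taken on the Fourier side,
$$
\|f\|_p=\Big(\sum_{v}|\hat f(v)|^p\Big)^{1/p}.
$$
Thus $\|f\|_2^2=\E f^2$ and $\|fg\|_p\leqslant\|f\|_p\|g\|_1$.

The function $f$ is {\em positive definite} if $\hat f\geqslant 0$, in which case $f(0)=\|f\|_1\geqslant \E f$. If $f$ and $g$ are positive definite then so is $fg$, and for $p\geqslant 1$
\begin{equation}\label{super}
\|fg\|_p^p=\sum_w\Big(\sum_{u+v=w}\hat f(u)\hat g(v)\Big)^p\geqslant \|f\|_p^p\,\|g\|_p^p .
\end{equation}
We call $f$ {\em homogeneous} if $f(cx)=f(x)$ for all $c\in\F_q^*$. The same then holds for $\hat f$.

Identifying $\F_Q$ with $\F_q^h$, the codewords of an additive code are $(vB_1,\ldots,vB_n)$, where $v\in V$ and the $B_i$ are $r\times h$ matrices over $\F_q$. Let $\wt(v)$ be the weight of this codeword. Let $\mu(x)$ be the number of pairs $(i,u)$ with $0\neq u\in\F_q^h$ and $B_iu=x$. Summing over $u$ for each $i$ gives
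\begin{equation}\label{weights}
\sum_{x\in V}\mu(x)\chi_v(x)=(Q-1)n-Q\,\wt(v).
\end{equation}
We attach to an $[n,r/h,d]_q^h$ code the function and the number
$$
F=\sigma-\mu+\lambda 1_{\{0\}},\qquad M=\sigma+\max(\lambda,0),
$$
and we write $\nu=\hat F$. The next lemma is immediate from (\ref{weights}).

\begin{lemma}\label{function}
The function $F$ is homogeneous and integer valued, $F(0)\leqslant M$, and $F(x)\leqslant\sigma$ for $x\neq 0$. Moreover, $\nu(0)=\beta$ and
$$
\nu(v)=Q(\wt(v)-d)/N \qquad (v\neq 0),
$$
so $F$ is positive definite.
\end{lemma}

\section{The Fourier coefficients of a short code}

Put $j=2\sigma+1$. For $1\leqslant p\leqslant 2$ we write $\kappa=1-1/p$.

We first show that if $M$ is small then $F$ almost satisfies a polynomial equation of degree $j$, although $F$ may take values far below $-\sigma$. Testing an eigenvalue bound against functions of small $\|\cdot\|_1$-norm is in the spirit of Friedman and Tillich \cite{FT}.

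\begin{lemma}\label{poly}
If $\psi=\prod_{i=-\sigma}^{\sigma}(F-i)$ and $1\leqslant p\leqslant 2$ then
$$
\|\psi\|_p\leqslant (2M)^j(4M/N)^{\kappa}.
$$
\end{lemma}

\begin{proof}
Let $A=(2M)^j$, so that $|\psi(0)|\leqslant\|\psi\|_1\leqslant A$. The function $\tilde\psi=\sum_v|\hat\psi(v)|\chi_v$ is real, with $\E\tilde\psi^2=\E\psi^2$ and $0\leqslant\tilde\psi(0)\leqslant A$. Since $\nu\geqslant 0$,
$$
|\E F\psi^2|=\Big|\sum_{u+v+w=0}\nu(u)\hat\psi(v)\hat\psi(w)\Big|\leqslant \E F\tilde\psi^2\leqslant\sigma\,\E\psi^2+MA^2/N .
$$
On the other hand, if $x\neq 0$ and $\psi(x)\neq 0$ then $F(x)\leqslant-\sigma-1$. Hence
$$
\E(F+\sigma+1)\psi^2\leqslant (M+\sigma+1)A^2/N .
$$
Together these give
$$
\E\psi^2\leqslant(2M+\sigma+1)A^2/N\leqslant 4MA^2/N.
$$
The lemma follows from H\"older's inequality $\|\psi\|_p\leqslant\|\psi\|_1^{1-2\kappa}\|\psi\|_2^{2\kappa}$.
\end{proof}

The identity $1_A^2=1_A$ is used in \cite{Sanders} and \cite{JMTZ} to show that large Fourier coefficients, or eigenvalues, reinforce one another. The following lemma is a version of this idea, with (\ref{super}) in place of the recursion of \cite{JMTZ}.

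\begin{lemma}\label{norm}
Let $1\leqslant p\leqslant 2$ and $\rho=\|F\|_p$.
\begin{enumerate}
\item[(a)] If $\rho\geqslant 6j\sigma$ then $\rho^j\leqslant 2(2M)^j(4M/N)^\kappa$.
\item[(b)] If $\rho\geqslant 10\sigma$ then $\rho^{2j}\leqslant 2(8M^2)^j(4M/N)^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_j$ be the integers from $-\sigma$ to $\sigma$ and let $\phi_i(X)=\prod_{l\leqslant i}(X-z_l)$. For $m\geqslant j$, Newton's interpolation formula reads
$$
X^m=\sum_{i=0}^{j-1}H_{m-i}(z_1,\ldots,z_{i+1})\phi_i(X)+H_{m-j}(z_1,\ldots,z_j,X)\phi_j(X).
$$
Here $H_{m-i}$ is the sum of all $\binom mi$ monomials of degree $m-i$ in its $i+1$ arguments.

Put $a_l=\|F^l\|_p$. By (\ref{super}) we have $a_l\leqslant \rho^{l-m}a_m$ for $0\leqslant l\leqslant m$. In particular $\rho^m\leqslant a_m$, and
$$
\|\phi_i(F)\|_p\leqslant\sum_l\binom il\sigma^{i-l}a_l\leqslant a_m\rho^{-m}(\rho+\sigma)^i .
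$$
Substitute $X=F$ in Newton's formula and put $t=\sigma/\rho$. Since $\phi_j(F)=\psi$, we obtain
$$
a_m\leqslant a_m\sum_{i=0}^{j-1}\binom mi t^{m-i}(1+t)^i+\binom mj M^{m-j}\|\psi\|_p .
$$
In case (a) take $m=j$. The sum is then at most $(1+2t)^j-1\leqslant e^{1/3}-1<\frac12$. In case (b) take $m=2j$. The sum is then at most $(4t(1+t))^j<\frac12$. In both cases
$$
\rho^m\leqslant 2\binom mjM^{m-j}\|\psi\|_p,
$$
and we apply Lemma~\ref{poly}.
\end{proof}

The third lemma is a stable form of the Griesmer bound. Taking $f=F$ and $\ell$ large recovers (\ref{digit}). We write $\{x\}$ for the fractional part of $x$, and put
$$
s_i=b_1+\cdots+b_i,\qquad \beta_i^+=(\lfloor q^i\beta\rfloor+1)/q^i .
$$

\begin{lemma}\label{stable}
Let $f$ be a homogeneous positive definite function with mean $\beta$ such that $\|F-f\|_2\leqslant\eta$. Then for every $\ell\geqslant 1$,
$$
f(0)\geqslant s_\ell+\{q^\ell\beta\}-(q-1)\eta\sum_{i=0}^{\ell-1}\frac{1}{\beta_i^+-\beta}.
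$$
\end{lemma}

\begin{proof}
Let $f_0=f$ and $F_0=F$. Given $f_i$ and $F_i$, choose $x_i\in V$ at which $f_i$ is least and define
$$
f_{i+1}(y)=\sum_{c\in\F_q}f_i(y+cx_i),\qquad F_{i+1}(y)=\sum_{c\in\F_q}F_i(y+cx_i).
$$
This multiplies each Fourier coefficient by $0$ or $q$. So $f_i$ is homogeneous and positive definite, $F_i$ is integer valued, both have mean $q^i\beta$, and $\|F_i-f_i\|_2\leqslant q^i\eta$.

Let $z=\lfloor q^i\beta\rfloor$ and $\epsilon=f_i(x_i)-z$. Then $\epsilon<1$, because $f_i(x_i)\leqslant \E f_i$. If $\epsilon>0$ then, for all $y$,
$$
\epsilon\,(z+1-F_i(y))\leqslant |f_i(y)-F_i(y)|.
$$
Indeed, either the left-hand side is not positive, or $t=z-F_i(y)\geqslant 0$ and $f_i(y)-F_i(y)\geqslant t+\epsilon\geqslant\epsilon(t+1)$. Taking means gives $\epsilon\leqslant\eta/(\beta_i^+-\beta)$, and this also holds if $\epsilon\leqslant 0$.

Since $f_{i+1}(0)=f_i(0)+(q-1)f_i(x_i)$, it follows that
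$$
q^\ell\beta\leqslant f_\ell(0)\leqslant f(0)+(q-1)\sum_{i=0}^{\ell-1}\Big(\lfloor q^i\beta\rfloor+\frac{\eta}{\beta_i^+-\beta}\Big).
$$
Finally, summing $b_{i+1}=\lfloor q^{i+1}\beta\rfloor-q\lfloor q^i\beta\rfloor$ over $i<\ell$ gives
$$
s_\ell=\lfloor q^\ell\beta\rfloor-(q-1)\sum_{i<\ell}\lfloor q^i\beta\rfloor,
$$
which completes the proof.
\end{proof}

\section{An exponential bound for additive codes}

We can now prove the main theorem. Observe that $N_0$ depends on neither $q$ nor $h$.

\begin{theorem}\label{main}
Let $\sigma$ be a positive integer, $0<\delta<1$ and $0<\gamma<1/(4\sigma+3)$. There is an $N_0=N_0(\sigma,\delta,\gamma)$ with the following property. Suppose that $q^r\geqslant N_0$, that $\alpha=d/q^{r-h}$ has $\lceil\alpha\rceil=\sigma$, and that either
\begin{enumerate}
\item[(i)] $\alpha$ is at distance at least $\delta$ from $S_{q,1}$, or
\item[(ii)] $\delta\leqslant\alpha\leqslant 1-q^{-h}-\delta$.
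\end{enumerate}
If there is an $[n,r/h,d]_q^h$ additive code then
$$
n\geqslant\frac{q^hd+q^{\gamma r}}{q^h-1}.
$$
\end{theorem}

\begin{proof}
Suppose that $\lambda<N^\gamma$. In this proof $o(1)$ refers to $N\to\infty$ and depends only on $\sigma$, $\delta$ and $\gamma$. We may assume that $M\leqslant 2N^\gamma$.

Define $p$ by $\kappa=j\gamma/(1-\gamma)$. Since $\gamma<1/(2j+1)$, we have $1<p<2$. Moreover,
$$
2(2M)^j(4M/N)^\kappa\leqslant 6\cdot 4^j<(6j\sigma)^j,
$$
so Lemma~\ref{norm}(a) implies that $\|F\|_p<R$, where $R=6j\sigma$.

Put $\eta=\delta^4/(4\sigma+4)$ and define $\tau$ by $R^p\tau^{2-p}=\eta^2$. At most $(R/\tau)^p$ vectors satisfy $\nu(v)\geqslant\tau$, and the set of these is closed under non-zero scalars. Since $q\leqslant 2^{q-1}$, they span a subspace $U$ with $|U|\leqslant 2^{(R/\tau)^p}$. The function
$$
f=\sum_{v\in U}\nu(v)\chi_v
$$
is homogeneous and positive definite with mean $\beta$, and
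$$
\|F-f\|_2^2\leqslant\tau^{2-p}\|F\|_p^p\leqslant\eta^2.
$$
As $f(0)$ is the mean of $F$ over $U^\perp$,
\begin{equation}\label{fzero}
f(0)\leqslant\sigma+M|U|/N=\sigma+o(1).
\end{equation}

Suppose that (i) holds. If $\beta'$ is a sum of at most $\sigma$ terms $q^{-a}$ with $a\geqslant 0$, then $\sigma-\beta'\in S_{q,1}$, and so $|\beta-\beta'|\geqslant\delta$. In particular $\delta\leqslant\beta\leqslant 1-\delta$ and $s(\beta)>\sigma$.

If $q\geqslant(2\sigma+2)/\delta$ then Lemma~\ref{stable} with $\ell=1$ gives
$$
f(0)\geqslant q(\delta-\eta/\delta)\geqslant q\delta/2\geqslant\sigma+1,
$$
contradicting (\ref{fzero}).

Otherwise let $\ell$ be least such that $s_\ell\geqslant\sigma$. For $i<\ell$, the number $\beta_i^+$ is a sum of $s_i+1\leqslant\sigma$ terms $q^{-a}$, so
$$
\delta\leqslant\beta_i^+-\beta\leqslant q^{-i}.
$$
Hence $(q-1)\ell\leqslant q^\ell\leqslant q/\delta\leqslant(2\sigma+2)/\delta^2$. If $s_\ell=\sigma$ then, taking $\beta'=\lfloor q^\ell\beta\rfloor/q^\ell$, we see that $\{q^\ell\beta\}\geqslant\delta$. So in any case $s_\ell+\{q^\ell\beta\}\geqslant\sigma+\delta$, and Lemma~\ref{stable} gives
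$$
f(0)\geqslant\sigma+\delta-(2\sigma+2)\eta/\delta^3=\sigma+\delta/2.
$$
This again contradicts (\ref{fzero}).

Suppose that (ii) holds, so $\sigma=1$ and $\beta=1-\alpha$. Since $n-d=(d+\lambda)/(Q-1)$, for $v\neq 0$ we have
$$
\nu(v)\leqslant Q(n-d)/N\leqslant\frac{\alpha}{Q-1}+o(1).
$$
Using that $F$ is integer valued, and then (\ref{fzero}),
$$
\beta\leqslant\E F^2\leqslant\beta^2+(f(0)-\beta)\max_{v\neq 0}\nu(v)+\eta^2\leqslant\beta^2+\frac{\alpha^2}{Q-1}+\eta^2+o(1).
$$
However,
$$
\beta-\beta^2-\frac{\alpha^2}{Q-1}=\alpha\,\frac{Q\beta-1}{Q-1}\geqslant\delta^2,
$$
which is a contradiction for large $N$.
\end{proof}

\section{Two explicit bounds for additive codes}

The next bound holds for all $r$. It is weaker than Theorem~\ref{main} when $\alpha$ is fixed, but it remains useful when $\sigma$ is as large as a small multiple of $\sqrt r$.

\begin{theorem}\label{uniform}
Suppose that $b_1+\cdots+b_{\ell-1}\geqslant 22\sigma$ and $b_\ell\neq q-1$ for some $\ell$. If there is an $[n,r/h,d]_q^h$ additive code then
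$$
(q^h-1)n\geqslant q^hd+\sigma\big(2^{r/(70\sigma\ell)}-1\big).
$$
\end{theorem}

\begin{proof}
Let $R=q^\ell$, so that $R\geqslant(q-1)\ell\geqslant 22\sigma$. Since $b_\ell\neq q-1$, we have $\beta_i^+-\beta\geqslant 1/R$ for all $i<\ell$. Let $p=1+1/(9\log_2R)$ and $\rho=\|F\|_p$.

Suppose that $\rho<10\sigma$. Put $\tau=R^{-8}$ and let $f$ be the sum of the terms $\nu(v)\chi_v$ for which $v=0$ or $\nu(v)\geqslant\tau$. Then
$$
\|F-f\|_2^2\leqslant\rho^p\tau^{2-p}\leqslant R^{9p-16}\leqslant R^{-4}
$$
and
$$
f(0)\leqslant\beta+\rho(\rho/\tau)^{p-1}<1+10\sigma R^{9(p-1)}=1+20\sigma .
$$
But Lemma~\ref{stable}, with $\ell-1$ in place of $\ell$, gives $f(0)\geqslant 22\sigma-1$, a contradiction.

Therefore $\rho\geqslant 10\sigma$ and Lemma~\ref{norm}(b) applies. Since $(4M)^\kappa\leqslant R^\kappa M/\sigma\leqslant 2M/\sigma$, it gives
$$
N^\kappa\leqslant 4\,(8/100)^j(M/\sigma)^{2j+1}\leqslant(M/\sigma)^{7\sigma}.
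$$
As $\kappa\geqslant 1/(10\log_2R)$, we have $N^\kappa\geqslant 2^{r/(10\ell)}$. Thus $M\geqslant\sigma 2^{r/(70\sigma\ell)}>\sigma$, and so $M=\sigma+\lambda$.
\end{proof}

For $\alpha<\frac12$ the third moment gives a better exponent. The following is the cube root bound of \cite{Balla,BRST}, adapted to allow multiplicities, and we claim no novelty for the method.

\begin{theorem}\label{cube}
If $\alpha<\frac12$ and there is an $[n,r/h,d]_q^h$ additive code then
$$
(q^h-1)n\geqslant q^hd+\sqrt[3]{q^hd(1-\alpha)(1-2\alpha)}-1 .
$$
\end{theorem}

\begin{proof}
The function $g=F-\beta=\alpha-\mu+\lambda1_{\{0\}}$ is positive definite with mean zero, so $\E g^3\geqslant 0$. The polynomial
$$
P(X)=(X-\alpha)(X-\alpha+1)(X+2\alpha-1)
$$
has no quadratic term, whence
$$
\E P(g)\geqslant P(0)=\alpha(1-\alpha)(1-2\alpha)>0.
$$
Now $P(\alpha+t)=t(t+1)(t+3\alpha-1)$ is not positive for integers $t\leqslant 0$, and is at most $(t+1)^3$ for $t\geqslant 1$. Only $x=0$ can contribute positively to $\E P(g)$, and $g(0)\leqslant\alpha+\lambda$. So $(\lambda+1)^3\geqslant NP(0)$, and $N\alpha=Qd$.
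\end{proof}

\section{Constructions of short additive codes}

From now on $q$ and $h$ are fixed, and implied constants may depend on them. Put $\theta=(Q-1)/(q-1)$.

A function on $V\setminus\{0\}$ is {\em decomposable} if it is a sum of indicator functions of $h$-dimensional subspaces. It is then the function $\mu$ of a code, and its {\em total}, the sum of its values, is $(Q-1)n$. If $V$ is a vector space over $\F_Q$, then every function with non-negative integer values which is invariant under $\F_Q^*$ is decomposable.

The first three lemmas of this section collect standard constructions, compare \cite{Beutel,Kurz,SS}.

\begin{lemma}\label{lift}
Let $K'\subseteq K$ be subspaces of $V$ with $K'=0$ or $\dim K'\geqslant h$, and let $e=\dim K-\dim K'$. If $h$ divides $e$ then $1_K-1_{K'}$ is decomposable. If $e\geqslant h$ then $\theta(1_K-1_{K'})$ is decomposable.
\end{lemma}

\begin{proof}
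Suppose that $K'=0$. In the first case take a spread of $K$. In the second, identify $K$ with $\F_{q^e}$, fix any $h$-dimensional subspace $W$, and take the subspaces $\xi W$ with $\xi\in\F_{q^e}^*/\F_q^*$.

In general write $K=A\oplus K'$, apply the above to $A$, and identify $K'$ with a field. For each subspace $W\subseteq A$ which was used, choose an injective linear map $\iota:W\to K'$. The subspaces $\{(w,y\,\iota(w)) \ | \ w\in W\}$, for $y\in K'$, cover each vector of $(W\setminus\{0\})\times K'$ exactly once.
\end{proof}

\begin{lemma}\label{ss}
Let $K_1,\ldots,K_m$ be subspaces of $V$ such that $\sigma'1_V-\sum_i1_{K_i}$ is decomposable and $\sigma'N-\sum_i|K_i|=Qd>0$. Then there is a code of size $q^r$ and distance $d$ with excess $m-\sigma'$.
\end{lemma}

\begin{proof}
The total is $Qd+m-\sigma'$. A character sums to a non-negative number over a subspace, so for $v\neq 0$ the left-hand side of (\ref{weights}) is at most $m-\sigma'$.
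\end{proof}

In particular, there is a code with $Qd=\theta N$ and excess $-\theta$. If $h$ divides $r$, the simplex code has $Qd=N$ and excess $-1$.

\begin{lemma}\label{rules}
We have
\begin{enumerate}
\item[(a)] $\Lambda(r,d+d')\leqslant\Lambda(r,d)+\Lambda(r,d')$;
\item[(b)] $\Lambda(r',d')\leqslant\Lambda(r,d)+Q(d-d')$ if $r'\leqslant r$ and $d'\leqslant d$;
\item[(c)] $\Lambda(r+e,q^ed)\leqslant q^e\max(\Lambda(r,d),Q)$ if $e\geqslant h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) juxtapose two codes, and for (b) take a subcode.

For (c), first append zero coordinates until the excess is non-negative. Let $\pi:\F_{q^e}\to\F_Q$ be a surjective $\F_q$-linear map. To a codeword $(c_1,\ldots,c_n)$ and $w\in\F_{q^e}$ associate the vector with entries
$$
c_i+\pi(wy)\qquad(1\leqslant i\leqslant n,\ y\in\F_{q^e}).
$$
If $w=0$ then the weight is multiplied by $q^e$. If $w\neq 0$ then the weight is $q^en(Q-1)/Q\geqslant q^ed$.
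\end{proof}

The next codes come from the elliptic quadric. For $Q=2$ and $u=t$ they are closely related to those of Sidelnikov \cite{Sid}.

\begin{lemma}\label{quadric}
Let $1\leqslant u\leqslant t$ and $T=Q^t$. There is a linear code over $\F_Q$ of dimension $3t+u$ with $Qd=T^2(Q^u-1)-T$ and excess $T$.
\end{lemma}

\begin{proof}
Let $Y$ be an $\F_Q$-subspace of $\F_T$ of dimension $u$, and let $\mu$ be the indicator function of
$$
\{(y,yx,yx^{T+1}) \ | \ y\in Y\setminus\{0\},\ x\in\F_{T^2}\}\subseteq Y\oplus\F_{T^2}\oplus\F_T .
$$
This set has size $T^2(Q^u-1)$ and is invariant under $\F_Q^*$. By (\ref{weights}), it suffices to show that every non-trivial character sums to at most $T$ over it. Such a sum has the form
$$
\sum_{y\in Y\setminus\{0\}}\ \sum_{x\in\F_{T^2}}\omega\big(y(c+bx+b^Tx^T+ax^{T+1})\big),
$$
where $\omega$ is a non-trivial character of $\F_T$, $a,c\in\F_T$ and $b\in\F_{T^2}$.

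If $a=0$ and $b\neq 0$ then the sum is $0$. If $a=b=0$ then $\omega(cy)$ is non-trivial on $Y$ and the sum is $-T^2$. If $a\neq 0$ then
$$
c+bx+b^Tx^T+ax^{T+1}=c'+a(x+b^T/a)^{T+1},
$$
where $c'=c-b^{T+1}/a$. The norm takes each non-zero value $T+1$ times, so the sum is
$$
-T\sum_{y\in Y\setminus\{0\}}\omega(c'y)\leqslant T. \qedhere
$$
\end{proof}

\begin{theorem}\label{upper}
For all $r$ and $d$,
$$
\Lambda(r,d)\leqslant-\alpha+O(q^{r/3}).
$$
\end{theorem}

\begin{proof}
We write $Qd$ as a sum of pieces and apply Lemma~\ref{rules}(a). Pieces $\theta N$ contribute at most $\theta-\alpha$ to the excess. It therefore suffices, by Lemma~\ref{rules}(b), to prove that $\Lambda(kh,d)=O(Q^{k/3})$ for all $d$, where $k=\lceil r/h\rceil$. Removing simplex codes, we may assume that $Qd<Q^k$, and hence also that $k\geqslant 7$.

Let $i_0=\lceil(2k+1)/3\rceil\geqslant 5$. For $i_0\leqslant i\leqslant k$ put
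$$
t=\max(\lceil i/3\rceil,k-i),\qquad u=i-2t.
$$
Then $1\leqslant u\leqslant t$ and $3t+u\geqslant k$. Lemma~\ref{quadric} provides a piece
$$
D_i=Q^i-Q^{2t}-Q^t,\qquad Q^i/4\leqslant D_i<Q^i,
$$
with excess at most $Q^{\lceil i/3\rceil}+Q^{k-i}$. For $i=k,k-1,\ldots,i_0$ in turn, subtract $D_i$ as often as possible. Each $D_i$ is used at most $4Q$ times, so the total excess is $O(Q^{k/3})$. The remainder is less than $Q^{i_0}$.

Now let $T=Q^{\lceil k/3\rceil}$. For $3\leqslant m\leqslant T$, concatenate an $[m,3,m-2]$ Reed-Solomon code over $\F_T$ with a simplex code over $\F_Q$. This gives a code of dimension at least $k$ with $Qd=(m-2)T$ and excess $2T-m$. By Lemma~\ref{rules}(b), any piece of size at most $T(T-2)$ has excess at most $3T$. Since $Q^{i_0}\leqslant QT^2\leqslant 2QT(T-2)$, the remainder needs at most $2Q$ such pieces.
\end{proof}

\section{Comparing the bounds with the constructions}

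For $h=1$, the maximum in the following corollary is the function $t_q(k)$ studied in \cite{RL}.

\begin{cor}\label{defect}
The maximum, over all $d$, of the difference between the length of the shortest $[n,r/h,d]_q^h$ additive code and the bound (\ref{blp2}) is $\Theta(q^{r/3})$ as $r\to\infty$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{upper} and (\ref{digit}). For the lower bound, apply Theorem~\ref{cube} with $d=q^{r-h-2}$.
\end{proof}

We now fix a real number $\alpha>0$, keep $\sigma=\lceil\alpha\rceil$ and $\beta=\sigma-\alpha$, and put $d_r=\lceil\alpha q^{r-h}\rceil$. In the next theorem the implied constants may also depend on $\alpha$.

\begin{theorem}\label{fixed}
The following hold as $r\to\infty$.
\begin{enumerate}
\item[(a)] If $\alpha\in S_{q,h}$ then $\Lambda(r,d_r)=O(1)$.
\item[(b)] If $\alpha\notin S_{q,1}$, or if $\alpha<1$ and $\alpha\notin S_{q,h}$, then
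$$
q^{r/(4\sigma+3)-o(r)}\leqslant\Lambda(r,d_r)\leqslant O\big(q^{r/\max(3,\sigma+1)}\big).
$$
\item[(c)] If $\alpha<\frac12$ then $\Lambda(r,d_r)=\Theta(q^{r/3})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By (\ref{digit}) we only need an upper bound. By Lemma~\ref{rules}, it suffices to treat each generator, with $r$ in one residue class modulo $h$. For $\alpha=1$ take simplex codes.

For $\alpha=1-q^{-a}$ with $a\geqslant h$, let $r=kh+a$ and let $\pi:\F_{q^a}\to\F_Q$ be surjective and $\F_q$-linear. To $(v,w)\in\F_Q^k\times\F_{q^a}$ associate the vector with entries $v\cdot z+\pi(wy)$, where $z$ runs over representatives of the points of $\mathrm{PG}(k-1,Q)$ and $y\in\F_{q^a}^*$. The length satisfies $(Q-1)n=(Q^k-1)(q^a-1)\leqslant Qd_r$.

If $w=0$ and $v\neq 0$ then the weight is $Q^{k-1}(q^a-1)=d_r$. If $w\neq 0$ then the weight is at least
$$
(Q^k-1)q^{a-h}-Q^{k-1}=d_r-q^{a-h}.
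$$
Appending a bounded number of coordinates which encode $w$ raises the distance to $d_r$.

(b) The lower bound is Theorem~\ref{main}. Case (ii) of that theorem covers the elements of $S_{q,1}\setminus S_{q,h}$ below $1$, since these are the numbers $1-q^{-a}$ with $1\leqslant a<h$.

By Theorem~\ref{upper}, it remains to prove the upper bound $O(q^{r/(\sigma+1)})$. We place the subspaces of Lemma~\ref{ss} in general position, as in the codes of Belov type \cite{Belov}. By Lemma~\ref{rules}(b) and (c), we may assume that $r=kh$ and $k=(\sigma+1)t$.

Let $T=Q^t$ and let $V$ be the space of polynomials over $\F_T$ of degree at most $\sigma$. The number $\sigma Q^k-Qd_r$ is a multiple of $Q$ between $0$ and $\beta Q^k$. It is therefore a sum of $m\leqslant\beta T+(Q-1)k$ powers $Q^{u_i}$ with $1\leqslant u_i\leqslant k-t$. Since $\beta<1$, we have $m\leqslant T$ for large $r$.

Choose distinct $a_1,\ldots,a_m\in\F_T$, and let $K_i$ be an $\F_Q$-subspace of dimension $u_i$ consisting of polynomials which vanish at $a_i$. A non-zero polynomial lies in at most $\sigma$ of the $K_i$, so $\sigma1_V-\sum1_{K_i}$ is decomposable. Lemma~\ref{ss} gives a code with excess at most $T=q^{r/(\sigma+1)}$.

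(c) This follows from Theorem~\ref{cube} and Theorem~\ref{upper}.
\end{proof}

Kurz \cite{Kurz} found infinite series of additive codes which outperform linear codes. The gain can be exponential in the dimension.

\begin{cor}
Let $h\geqslant 2$ and $d=(1-q^{-h-1})Q^{k-1}$. For large $k$ there is an $[n,k,d]_q^h$ additive code such that every linear code over $\F_Q$ of dimension $k$ and minimum distance at least $d$ has length at least $n+Q^{k/8-1}$.
\end{cor}

\begin{proof}
The number $1-q^{-h-1}$ lies in $S_{q,h}$ but not in $S_{Q,1}$. By Theorem~\ref{fixed}(a) there are additive codes with bounded excess. By Theorem~\ref{main}, applied with $(Q,1)$ in place of $(q,h)$, linear codes have excess at least $Q^{k/8}$.
\end{proof}

\section{Additive codes which attain the Griesmer bound}

Let $J=\theta1_V$, which is decomposable by Lemma~\ref{lift}. The following lemma shows that divisibility is the only obstacle to decomposition, once a multiple of $J$ is added. Results of this kind for fixed $r$ underlie \cite{Kurz}. What we need is a constant which is independent of $r$.

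\begin{lemma}\label{lattice}
There is a constant $c=c(q,h)$ with the following property. Suppose that $r\geqslant 3h+1$ and $f=\sum_{i=1}^m\pm1_{K_i}$, where the $K_i$ are subspaces of dimension at least $h$. If the total of $f$ is divisible by $Q-1$ then $f+cmJ$ is decomposable.
\end{lemma}

\begin{proof}
Say that $g$ has {\em cost} at most $c$ if both $cJ+g$ and $cJ-g$ are decomposable. Cost is subadditive, and a function of finite cost has total divisible by $Q-1$. By Lemma~\ref{lift} and its proof, the following have cost at most $1$.
\begin{enumerate}
\item[(1)] $1_W$, where $\dim W=h$.
\item[(2)] $\theta1_K$, where $h\leqslant\dim K\leqslant r-h$.
\item[(3)] $1_K-1_{K'}$, where $K'\subseteq K$ and the dimensions lie between $h$ and $r-h$ and are congruent modulo $h$.
\end{enumerate}
For (3), note that
$$
J-1_K+1_{K'}=(J-\theta1_K)+(\theta-1)(1_K-1_{K'})+\theta1_{K'}.
$$
If $K''$ has codimension two in $K$, then
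$$
1_K=\sum_{K'}1_{K'}-q1_{K''},
$$
where $K'$ runs over the $q+1$ subspaces strictly between $K''$ and $K$.

Start with one of the $K_i$. At most $h$ rounds of this identity reduce to dimensions at most $r-h$. Next, (3) reduces to dimensions less than $2h$, and at most $h$ further rounds reduce to dimensions $h$ and $h+1$. The number of terms stays bounded, and those of dimension $h$ are removed by (1).

Fix a subspace $L$ of dimension $h+1$. Any subspace $K$ of dimension $h+1$ is joined to $L$ by a chain of at most $h+1$ steps, in which consecutive terms lie in a common subspace of dimension $2h+1\leqslant r-h$. By (3), $1_K-1_L$ has bounded cost.

Hence $f-z1_L$ has cost $O(m)$ for some integer $z=O(m)$, and by (2) we may take $0\leqslant z<\theta$. Comparing totals, $Q-1$ divides $z(q^{h+1}-1)$, and hence divides $z(q-1)$. So $z=0$.
\end{proof}

\begin{theorem}\label{threshold}
There are positive constants $c_1$ and $c_2$, depending only on $q$ and $h$, such that the following hold for all large $r$.
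\begin{enumerate}
\item[(a)] The bound (\ref{blp2}) is not attained for some $d\geqslant c_1\sqrt r\,q^{r-h}$.
\item[(b)] The bound (\ref{blp2}) is attained for every $d\geqslant c_2\sqrt r\,q^{r-h}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A code attains (\ref{blp2}) if and only if its excess is $\lambda^*$, the least integer which is at least $s(\beta)-\sigma$ and is congruent to $-Qd$ modulo $Q-1$.

(a) Let $\sigma=\lfloor c\sqrt r\rfloor$ and choose $d$ so that $\beta=1-q^{-22\sigma}$. Then
$$
\sigma+\lambda^*\leqslant 22\sigma(q-1)+Q\leqslant 23Q\sigma.
$$
If (\ref{blp2}) is attained, Theorem~\ref{uniform} with $\ell=22\sigma+1$ gives $r\leqslant 1610\,\sigma^2\log_2(23Q)$. This is false if $c$ is small enough.

(b) The base $q$ expansion writes $\sigma N-Qd$ as a sum of $s(\beta)$ terms $q^u$ with $h\leqslant u<r$, each occurring at most $q-1$ times. Reducing modulo $q-1$ shows that $\lambda^*=s(\beta)-\sigma+z(q-1)$ with $0\leqslant z<\theta$. Put $\sigma'=\sigma+z$ and add $zq$ terms $q^{r-1}$. We obtain
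$$
Qd=\sigma'N-\sum_{i=1}^m q^{u_i},\qquad m-\sigma'=\lambda^* .
$$
By Lemma~\ref{ss}, it suffices to find subspaces $K_i$ of dimension $u_i$ for which $\mu=\sigma'1_V-\sum1_{K_i}$ is decomposable. Whatever the choice, $\mu$ has total $Qd+\lambda^*$, which is divisible by $Q-1$.

Let $k_0=\lfloor r/h\rfloor-1$ and identify a subspace $V_0$ of $V$ with the polynomials over $\F_Q$ of degree less than $k_0$. Put $e(u)=k_0-1-\lceil u/h\rceil$. Choose $e_0\geqslant 1$ so that there are at least $hq$ monic irreducible polynomials over $\F_Q$ of each degree $e\geqslant e_0$.

Set aside the terms with $e(u_i)<e_0$. Divide the others into batches of $\theta$ terms whose exponents are congruent modulo $h$, and set aside the fewer than $h\theta$ terms which are left over. In all, $O(1)$ terms are set aside, and for these we choose $K_i$ arbitrarily.

To a batch whose largest exponent is $u$, assign a monic irreducible polynomial of degree $e(u)$. At most $h(q-1)$ batches need any given degree, so the polynomials can be taken distinct. The multiples of the polynomial in $V_0$ form a subspace $I$ of dimension at least $u+h$ over $\F_q$. Choose a subspace $K\subseteq I$ of dimension $u$, and choose the $K_i$ of the batch inside $K$. By Lemma~\ref{lift}, the function
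$$
\theta1_I-\sum_{\rm batch}1_{K_i}=\theta(1_I-1_K)+\sum_{\rm batch}(1_K-1_{K_i})
$$
is decomposable.

A non-zero element of $V_0$ is divisible by at most $hq\sqrt r$ of the assigned polynomials of degree at most $\sqrt r$, and by at most $\sqrt r$ of the others. So with $t=\lceil(hq+1)\sqrt r\rceil$, the function $t1_{V_0}-\sum_I1_I$ is non-negative and invariant under $\F_Q^*$, and is therefore decomposable. By Lemma~\ref{lift}, so is $\theta(1_V-1_{V_0})$. Adding suitable multiples of these functions, we find that
$$
tJ-\sum_{\rm batched}1_{K_i}
$$
is decomposable.

What remains of $\mu$ is $f+(\lfloor\sigma'/\theta\rfloor-t)J$, where $f$ is a signed sum of $O(1)$ indicator functions of subspaces, with total divisible by $Q-1$. By Lemma~\ref{lattice}, this is decomposable once $\sigma\geqslant\theta t+O(1)$.
\end{proof}

Lemma~\ref{lattice} also completes Theorem~\ref{fixed} when $\alpha$ is large.

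\begin{theorem}\label{large}
There is an $\alpha_0=\alpha_0(q,h)$ such that, for each fixed $\alpha\in S_{q,1}$ with $\alpha\geqslant\alpha_0$, the excess $\Lambda(r,d_r)$ is bounded as $r\to\infty$.
\end{theorem}

\begin{proof}
Carrying digits shows that $s(\beta)\leqslant\sigma$. So $\alpha$ is a sum of $\sigma$ generators, in which each $1-q^{-a}$ occurs at most $q-1$ times. Let $1-q^{-a_1},\ldots,1-q^{-a_t}$ be those with $a_i<h$, and put $\beta'=\sum q^{-a_i}$.

Let $b=3h+1$ and choose subspaces $K_i$ of $\F_q^b$ of codimension $a_i$. Since $q^b-1\equiv q-1$ modulo $Q-1$, Lemma~\ref{lattice} gives an integer $\sigma'>t$, bounded in terms of $q$ and $h$, for which $\sigma'-\sum1_{K_i}$ is decomposable. By Lemma~\ref{ss} there is a code $C_1$ of size $q^b$ with $Qd_1=(\sigma'-\beta')q^b$ and excess $-e$, where $e=\sigma'-t$.

If $\alpha_0$ is large enough, we can pick $e$ further generators from the sum, each of which is $1$ or has $a\geqslant b+h$. Write their sum as $e-\beta''$. Then $e-q^b\beta''\in S_{q,h}$. By Theorem~\ref{fixed}(a), there is a code $C_2$ of size $q^{r-b}$ with $Qd_2=(e-q^b\beta'')q^{r-b}$ and bounded excess.

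Apply the construction of Lemma~\ref{rules}(c) to $C_1$, without adding zero coordinates and with $w\in\F_{q^{r-b}}$. Then append the codeword of $C_2$ indexed by $w$. For a non-zero codeword, $Q$ times the weight is at least $(\sigma'-\beta')q^r$ if $w=0$, and is at least
$$
q^{r-b}(Qd_1-e)+Qd_2=(\sigma'-\beta'-\beta'')q^r
$$
otherwise. This last quantity differs from $(Q-1)n$ by a bounded amount. So the sum of the $\sigma'$ generators used so far is achieved with bounded excess. The remaining generators sum to an element of $S_{q,h}$, and Lemma~\ref{rules}(a) completes the proof.
\end{proof}

\section{Conclusion}

For a fixed ratio $\alpha=d/q^{r-h}$, the bounds (\ref{blp1}) and (\ref{blp2}) miss the optimal length by an amount exponential in $r$, unless $\alpha$ lies in the countable set $S_{q,1}$. Theorems~\ref{fixed} and~\ref{large} decide between bounded and exponential excess for every $\alpha$ when $h=1$, and for every $\alpha\leqslant 1$ and $\alpha\geqslant\alpha_0$ when $h\geqslant 2$. We have not decided the elements of $S_{q,1}\setminus S_{q,h}$ between $1$ and $\alpha_0$.

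The exact exponent is $\frac13$ for $\alpha<\frac12$. For the other values of $\alpha$ in Theorem~\ref{fixed}(b), we have only placed it between $1/(4\sigma+3)$ and $1/\max(3,\sigma+1)$. It would be interesting to close this gap, even for $\frac12<\alpha<1$.

Our bounds take effect when $r$ and $d$ are large. They do not supersede (\ref{blp1}) for small parameters, nor the bounds on the length of additive MDS codes in \cite{BLP} and \cite{MR}.

\end{document}
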